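\documentclass[10pt,prd,twocolumn,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{result}{Result}
\newcommand{\rH}{r_{\mathcal{H}}}
\newcommand{\RH}{R_{\mathcal{H}}}
\newcommand{\FH}{F_{\mathcal{H}}}
\newcommand{\cD}{\chi_{\rm D}}
\newcommand{\sK}{s_{\rm K}}

\begin{document}

\title{Doubly regular black holes of every mass and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A black hole is called doubly regular if it has neither curvature singularities nor Davies' points, where the heat capacity diverges. The rotating example proposed by Suvorov and Bargue\~no has positive capacity and covers a limited range of masses. We construct a closed-form family with finite, negative capacity for every mass and angular momentum. Its members are geodesically complete and globally hyperbolic, have bounded curvature invariants of all orders, and obey the first law with the area entropy. More generally, every positive entropy function that increases with mass and has a nonvanishing second mass derivative is realized by a doubly regular family. A second construction has an exactly Kerr exterior up to any chosen spin below the Davies value, and differs from Kerr outside the horizon only in an arbitrarily thin layer at higher spins. We also prove that the Newman-Janis algorithm creates a Davies' point from every negative-capacity seed satisfying a mild monotonicity condition. Finally, removing the Davies' point forces the ratio of the entropy to the Kerr value to vary by a factor of at least $\Lambda\approx1.185$, and this constant is optimal.
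\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Kerr black hole (BH) is singular in two senses. Its curvature diverges in the interior, and its heat capacity at fixed angular momentum $J$ diverges when the spin $\chi=J/M^2$ reaches $\cD=(2\sqrt3-3)^{1/2}\approx0.681$ \cite{davies}. Many metrics cure the first problem \cite{torres,lan}. The second usually survives, as it does in recent static and rotating models \cite{bk26,hass26}.

Suvorov and Bargue\~no \cite{sb25} proposed asking for both cures at once, and called the resulting objects \emph{doubly regular}. They identified a static example numerically, but found that it acquires a Davies' point when spun up with the Newman-Janis algorithm \cite{nj,azreg}. Their rotating example has positive capacity and needs a fixed length comparable to $M$, so that, as they note, it may fail for heavier holes. They left two questions open: whether a rotating, doubly regular family can have negative capacity everywhere, and how large the doubly regular set is. We know of no later answer to either.

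Related properties have been achieved separately. Conformal factors can regularize the Kerr geometry \cite{bmr} and can be combined with a degenerate inner horizon \cite{flmv}, while a bounce can remove the inner horizon \cite{mfl}. Regular metrics often violate the first law if the entropy is a quarter of the area \cite{mazhao}. For rotating holes this has been addressed by restricting the mass function \cite{rt,cco} or by enlarging the phase space \cite{lzi}. Static metrics have also been reconstructed from a prescribed entropy \cite{ja26}.

In this paper we answer the first question affirmatively, with a family covering all $M>0$ and $J\in\mathbb{R}$. We answer the second at the level of thermodynamics, by determining exactly which area entropies $S(M,J)$ obeying the first law can occur. We then find how close to Kerr such a family can be. All arguments are analytic. As in Ref.~\cite{sb25}, no field equations are assumed.

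Section~\ref{sec:thermo} sets out the metrics and their thermodynamics. Section~\ref{sec:notions} defines regularity and proves its geometric part for a whole class of metrics. Obstructions to double regularity are derived in Sec.~\ref{sec:nogo}, and the new families are built in Sec.~\ref{sec:families}. Their limitations are discussed in Sec.~\ref{sec:discussion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Black-hole thermodynamics} \label{sec:thermo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use Planck units and write $a=J/M$. Subscripts $M$, $J$, and $r$ on scalar functions denote partial derivatives, and mass derivatives are taken at fixed $J$.

\subsection{Stationary black holes} \label{sec:metric}

We work with a reparametrization of Johannsen's separable metric \cite{joh},
\begin{equation} \label{eq:metric}
\begin{aligned}
\frac{ds^2}{\Sigma}={}&-\frac{\Delta}{Z^2}\left(dt-b\sin^2\theta\,d\phi\right)^2+\frac{dr^2}{\Delta}\\
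&+d\theta^2+\frac{\sin^2\theta}{Z^2}\left(P\,d\phi-Q\,dt\right)^2 .
\end{aligned}
\end{equation}
Here $b$ is a constant, $\Delta,P,Q,F$ are functions of $r$, and
\begin{equation}
\Sigma=F+b^2\cos^2\theta,\qquad Z=P-bQ\sin^2\theta .
\end{equation}
For a covector $p$ with $p_\phi=L$, the inverse metric is
\begin{equation} \label{eq:inverse}
\Sigma\,g^{-1}(p,p)=\Delta p_r^2-\frac{(Pp_t+QL)^2}{\Delta}+\Theta,
\end{equation}
where
\begin{equation} \label{eq:Theta}
\Theta=|p|^2_{S^2}+2bLp_t+b^2p_t^2\sin^2\theta
\end{equation}
and $|p|^2_{S^2}=p_\theta^2+L^2/\sin^2\theta$. The Newman-Janis extension of a static seed with $-g_{tt}=g^{rr}=B(r,M)$ is the case
\begin{equation} \label{eq:nj}
\begin{gathered}
b=Q=a,\qquad F=r^2,\\
P=r^2+a^2,\qquad \Delta=r^2B+a^2 .
\end{gathered}
\end{equation}
The choice $B=1-2M/r$ gives Kerr.

At a simple root $\rH$ of $\Delta$, the surface gravity and angular velocity are
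\begin{equation} \label{eq:kappa}
\kappa=2\pi T=\frac{\Delta_r}{2P}\bigg|_{\rH},\qquad \Omega=\frac{Q}{P}\bigg|_{\rH},
\end{equation}
as the coordinates of Sec.~\ref{sec:geom} will confirm. With $\FH=F(\rH)$ and $c=\cos\theta$, the horizon area is
\begin{equation} \label{eq:area}
\mathcal{A}=2\pi\int_{-1}^{1}\frac{\FH+b^2c^2}{1-b\Omega(1-c^2)}\,dc .
\end{equation}

\subsection{Heat capacity and Davies' points} \label{sec:capacity}

The heat capacity at fixed angular momentum is $C=TS_M/T_M$. Following Ref.~\cite{sb25}, a \emph{Davies' point} is a state where $T_M=0$. This condition involves only the metric. When the first law $dM=TdS+\Omega dJ$ holds, we also have
\begin{equation} \label{eq:firstlaw}
T=\frac{1}{S_M},\qquad \Omega=-\frac{S_J}{S_M},\qquad C=-\frac{S_M^2}{S_{MM}} .
\end{equation}
Davies' points are then the zeros of $S_{MM}$, and negative capacity means $S_{MM}>0$.

At fixed $J\neq0$ it is convenient to use
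\begin{equation}
m=\frac{M}{\sqrt{|J|}}=|\chi|^{-1/2},\qquad s=\frac{S}{2\pi|J|} .
\end{equation}
For Kerr, with $m\geq1$ and $\xi=\sqrt{1-\chi^2}$,
\begin{equation} \label{eq:kerr}
\begin{aligned}
\sK&=m^2+\sqrt{m^4-1},\\
\sK''&=2\xi^{-3}(\xi+1)(\xi^2+2\xi-2).
\end{aligned}
\end{equation}
Thus $\sK$ is concave for $m<m_{\rm D}=\cD^{-1/2}$ and convex for $m>m_{\rm D}$. At fixed $J$, the Kerr temperature has a strict maximum at $m_{\rm D}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notions of regularity} \label{sec:notions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Geometric regularity} \label{sec:geom}

In Ref.~\cite{sb25}, curvature regularity (\textbf{CR}) means that the Kretschmann scalar is bounded. This leaves room for incomplete geodesics and Cauchy horizons, so we impose more on our examples.
\begin{itemize}
\item[]\textbf{Strong regularity (SR):} the spacetime is smooth and globally hyperbolic, all geodesics are complete, and each scalar polynomial in the Riemann tensor and its covariant derivatives is bounded.
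\end{itemize}
An \textbf{SR} spacetime has no closed causal curves and no Cauchy horizon.

We call the metric \eqref{eq:metric} \emph{admissible} if its four functions are smooth for all $r\in\mathbb{R}$ and satisfy the following conditions.
\begin{enumerate}
\item[(i)] $\Delta$ has exactly one zero $\rH$, and $\Delta_r(\rH)>0$.
\item[(ii)] $F>0$, $P>0$, $P>bQ$, and $P^2>b^2\Delta$.
\item[(iii)] As $r\to+\infty$, both $P$ and $F$ are $r^2+O(1)$, and
\begin{align*}
\Delta&=r^2-2Mr+O(1),\\
Q&=b+2(J-Mb)/r+O(r^{-2}).
\end{align*}
Each derivative improves the remainders by $1/r$.
\item[(iv)] As $r\to-\infty$, the four functions converge and all their derivatives tend to zero. The limits satisfy (ii) and $\Delta<0$.
\end{enumerate}
Condition (ii) gives $\Sigma,Z>0$. By (iii), the metric is asymptotically flat, with $g_{tt}\simeq-1+2M/r$, $g_{rr}\simeq1+2M/r$, and $g_{t\phi}\simeq-2J\sin^2\theta/r$. Its mass and angular momentum are therefore $M$ and $J$. Condition (iv) replaces the singularity by an everlasting interior of finite cross-section. Spherical interiors of this kind appear in the classification of Ref.~\cite{cdlv}; see also Ref.~\cite{bf}.

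\begin{result} \label{res:sr}
Every admissible metric extends to an \textbf{SR} spacetime on $\mathbb{R}^2\times S^2$. Its event horizon lies at $r=\rH$ and has the data \eqref{eq:kappa} and \eqref{eq:area}.
\end{result}

The proof uses corotating Kruskal coordinates \cite{bl} and Carter's separation constant \cite{carter}. The function $N$ below is the analogue of one used to build null coordinates for Kerr \cite{pi}.

\begin{proof}
\emph{Extension.} Let $N=(P^2-b^2\Delta)^{1/2}$, take $\kappa$ and $\Omega$ from \eqref{eq:kappa}, and set
\begin{equation}
z(r)=(\rH-r)\exp\int_{\rH}^{r}\left[\frac{2\kappa N}{\Delta}-\frac{1}{\tilde r-\rH}\right]d\tilde r .
\end{equation}
The integrand is smooth because $N=P$ at $\rH$. We have $z_r=2\kappa Nz/\Delta<0$, and (iii) and (iv) give $z\to\mp\infty$ as $r\to\pm\infty$. Hence $z$ is a diffeomorphism of $\mathbb{R}$. Define $(U,V)\in\mathbb{R}^2$ and an angle $\psi$ by
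\begin{equation}
UV=z(r),\quad |V/U|=e^{2\kappa t},\quad \psi=\phi-\Omega t,
\end{equation}
with the original exterior at $U<0<V$. The momenta are related by $p_\psi=L$ and
\begin{equation} \label{eq:momenta}
\begin{aligned}
k\equiv p_t+\Omega L&=\kappa(Vp_V-Up_U),\\
\Delta p_r&=\kappa N(Vp_V+Up_U).
\end{aligned}
\end{equation}
The function $w=(Q-\Omega P)/\Delta$ is smooth, and $Pp_t+QL=Pk+\Delta wL$. Substitution in \eqref{eq:inverse} yields
\begin{equation} \label{eq:kruskal}
\begin{aligned}
\Sigma\,g^{-1}(p,p)={}&-Wp_Up_V+|p|^2_{S^2}+\beta_1kL\\
&+\beta_2L^2-b^2(k-\Omega L)^2\cos^2\theta,
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{aligned}
W&=-4\kappa^2N^2z/\Delta>0,\\
\beta_1&=2(b-b^2\Omega-Pw),\\
\beta_2&=b^2\Omega^2-2b\Omega-\Delta w^2 .
\end{aligned}
\end{equation}
These are smooth functions of $UV$, so \eqref{eq:kruskal} is smooth on $\mathbb{R}^2\times S^2$, including the axis.

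The quadratic form \eqref{eq:inverse} has determinant $-Z^2/\sin^2\theta$, and the coordinate change has Jacobian $W/2N$. The determinant of \eqref{eq:kruskal}, relative to that of the round sphere, is thus $-(WZ/2N)^2$. It never vanishes, so the extension is Lorentzian. By \eqref{eq:momenta}, $\partial_t+\Omega\partial_\phi=\kappa(V\partial_V-U\partial_U)$. Hence $UV=0$ is a bifurcate Killing horizon with the data \eqref{eq:kappa}.

\emph{Causality.} Put $\mathcal{T}=U+V$. From \eqref{eq:kruskal},
\begin{equation}
\begin{aligned}
\Sigma\,g^{-1}(d\mathcal{T},d\mathcal{T})&=-W-b^2\kappa^2(V-U)^2\cos^2\theta,\\
\Sigma\,g^{-1}(dU,dU)&=-b^2\kappa^2U^2\cos^2\theta .
\end{aligned}
\end{equation}
So $d\mathcal{T}$ is timelike and $dU$ is causal. Their inner product cannot vanish and is negative at $U=V=0$, so it is negative everywhere. Orient time so that $\mathcal{T}$ increases. Then $U$, and likewise $V$, is nondecreasing on future causal curves.

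If $\mathcal{T}$ is bounded above on such a curve, then so are $U$ and $V$, and the curve stays in a compact set. On that set, the length of a causal vector $X$ in an auxiliary Riemannian metric is at most a constant times $d\mathcal{T}(X)$. The curve therefore has finite length and a future endpoint. The same holds towards the past. Hence $\mathcal{T}$ takes each real value exactly once on every inextendible causal curve, and its level sets are Cauchy surfaces.

No signal from $U\geq0$ reaches the exterior, whereas the null field $P\partial_t+Q\partial_\phi+\Delta\partial_r$ joins each exterior point to infinity. The event horizon is thus $U=0$.

\emph{Completeness.} Consider a geodesic with affine parameter $\tau$ and $g^{-1}(p,p)=-\epsilon$, where $\epsilon$ has any sign. In the parameter $\lambda$ defined by $d\tau=\Sigma\,d\lambda$, it is a zero-energy orbit of
\begin{equation}
H=\tfrac12\Sigma\left[g^{-1}(p,p)+\epsilon\right].
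\end{equation}
The quantities $p_t$, $L$, and $K=\Theta+\epsilon b^2\cos^2\theta$ are conserved, and
\begin{equation} \label{eq:radial}
\Sigma^2\left(\frac{dr}{d\tau}\right)^2=(Pp_t+QL)^2-\Delta(K+\epsilon F).
\end{equation}
These facts follow from \eqref{eq:inverse} off the horizon. They express smooth phase-space identities, and so hold on it as well.

Suppose that $\tau$ ranges over a bounded interval. So does $\lambda$, since $\Sigma\geq\inf F>0$. By (iii) and (iv), the right side of \eqref{eq:radial} is at most a constant times $F^2$. Thus $dr/d\tau$, $r$, and $z$ are bounded. Conservation of $K$ bounds $|p|_{S^2}$, and $H=0$ then bounds $Y=p_Up_V$ through \eqref{eq:kruskal}.

Now $H$ depends on $(U,V,p_U,p_V)$ only through $z$, $Y$, and $k$. Hamilton's equations give
\begin{equation}
\begin{aligned}
dU/d\lambda&=p_V\,\partial_YH-\kappa U\,\partial_kH,\\
dV/d\lambda&=p_U\,\partial_YH+\kappa V\,\partial_kH,\\
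dp_U/d\lambda&=-V\,\partial_zH+\kappa p_U\,\partial_kH,\\
dp_V/d\lambda&=-U\,\partial_zH-\kappa p_V\,\partial_kH .
\end{aligned}
\end{equation}
The three derivatives of $H$ are continuous functions of quantities already shown to be bounded. Along the orbit this is a linear system with bounded coefficients, so Gr\"onwall's inequality bounds $U,V,p_U,p_V$. The orbit stays in a compact part of the cotangent bundle and can be continued. Every geodesic is therefore complete.

\emph{Curvature.} A scalar invariant is smooth and is unchanged by the isometries $(U,V)\mapsto(e^{-\alpha}U,e^{\alpha}V)$. These move any point with $|UV|\leq z_0$ into the compact set $|U|,|V|\leq\sqrt{z_0}$. The invariant is thus bounded on bounded ranges of $r$. It has a finite limit as $r\to+\infty$ by (iii). By (iv), as $r\to-\infty$ the metric converges with all derivatives to a smooth, nondegenerate metric independent of $t$ and $r$. The invariant is bounded there too.
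\end{proof}

\subsection{Thermodynamic regularity}

Even the Schwarzschild capacity $-8\pi M^2$ grows with $M$, so we read the boundedness requirement of Ref.~\cite{sb25} pointwise, as is done there in practice.
\begin{itemize}
\item[]\textbf{Thermodynamic regularity (TR):} the family has no Davies' point in its phase space.
\end{itemize}
A family is doubly regular if it is \textbf{CR} and \textbf{TR}. The phase space must be specified, since Kerr itself becomes \textbf{TR} if rapid rotators are discarded. Our explicit families include every mass and at least the full range $|\chi|<1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families with Davies' points} \label{sec:nogo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Newman-Janis type} \label{sec:nj}

We first show that the failure found numerically in Ref.~\cite{sb25} is general. Let the seed $B(r,M)$ be $C^2$ for $r>0$, with $B\to1$ as $r\to\infty$ locally uniformly in $M$. Any other hair is held fixed. Put $G=r^2B$, and assume that $G\to0$ as $r\to0$. This is automatic for a \textbf{CR} seed, whose Kretschmann scalar is at least $4(1-B)^2/r^4$.

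Suppose that the largest root $r_0$ of $B$ is simple. Then $G$ is negative just inside $r_0$ and returns to zero at the origin. Hence $G_r$ has a largest zero $r_{\rm e}$ in $(0,r_0)$. We write $a_{\rm e}=\sqrt{-G(r_{\rm e})}>0$.

\begin{result} \label{res:nj}
Suppose that, at some mass $M$, the seed has $T_M<0$ and $B_M(r_{\rm e})\leq0$. Then its extension \eqref{eq:nj} has a Davies' point at that same mass, for some $0<a<a_{\rm e}$.
\end{result}

The second hypothesis says that raising $M$ does not lower the mass enclosed within $r_{\rm e}$.

\begin{proof}
Since $G_r>0$ on $(r_{\rm e},r_0]$, the largest root of $\Delta=G+a^2$ is simple for $0\leq a<a_{\rm e}$. It decreases from $r_0$ to $r_{\rm e}$ as $a$ increases, and $T_M$ is continuous in $a$ on this range. At fixed $J$ we have $\Delta_M=G_M-2a^2/M$ and $\partial_M\rH=-\Delta_M/G_r$. Differentiating $T=G_r/4\pi P$ gives
\begin{equation} \label{eq:TM}
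\begin{aligned}
4\pi PT_M={}&-\Delta_M\frac{G_{rr}}{G_r}+G_{rM}\\
&+\frac{2r\Delta_M+2a^2G_r/M}{P},
\end{aligned}
\end{equation}
evaluated at $\rH$. As $\rH\downarrow r_{\rm e}$, the last two terms stay bounded and $-\Delta_M$ tends to a positive number. Since $\ln G_r\to-\infty$, its derivative $G_{rr}/G_r$ is unbounded above. Hence $T_M>0$ for some $a<a_{\rm e}$. It is negative at $a=0$, so it vanishes in between.
\end{proof}

Both rotating families of Ref.~\cite{sb25} are covered. The ``CFLV'' seed is
\begin{equation}
B=1-\frac{2M\varrho^2}{\varrho^3+2M\zeta_2^2},\qquad \varrho^2=r^2+\zeta_1^2 .
\end{equation}
It has $B_M<0$ everywhere. Near the horizon it depends smoothly on $r/M$ and $\zeta_i/M$, so the static hole has $M^2T_M\to-1/8\pi$ as $M\to\infty$. For any $\zeta_1$ and $\zeta_2$, the rotating family therefore has a Davies' point at every sufficiently large mass.

The hybrid Bardeen seed is
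\begin{equation}
B=1-\frac{2M}{r}e^{-\zeta M/r}-\frac{Mr^{n-1}}{(r+q)^n},
\end{equation}
with $q>0$ and $n\geq3$. If $0<\zeta<2/e$, then at $r=\zeta M$ we have $B<1-2/(e\zeta)<0$ and $G_r<2M(\zeta-2/e)<0$. Thus $r_{\rm e}>\zeta M$, where $B_M<0$. Result~\ref{res:nj} applies wherever the static capacity is negative.

Letting $B$ depend on spin does not help if we also require the first law with $S=\mathcal{A}/4$. Any metric \eqref{eq:nj} has $\Omega=4\pi a/\mathcal{A}=\pi J/MS$. The first law then makes $M^2-\pi J^2/S$ constant on each curve of constant $S$ (cf.\ the integrability conditions in Refs.~\cite{rt,cco}). If the static members have $S=4\pi M^2$, the entropy equals that of Kerr on every such curve that meets $J=0$.

\subsection{Nearly Kerr type} \label{sec:nearkerr}

Corrections to the temperature that fade at large mass cannot remove the Davies' point, whatever the form of the metric. Suppose that $T$ is differentiable and that $T/T_{\rm K}\to1$ as $M\to\infty$ at each fixed $\chi\in(0,1)$. For small $\varepsilon>0$ and large fixed $J$, the temperature at $\cD$ then exceeds that at $\cD\pm\varepsilon$, so it has a maximum in between. Similar endpoint reasoning underlies the topological classification of Ref.~\cite{wlm}.

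A finite departure from Kerr is therefore needed, and we can determine its least size. Let
\begin{equation}
m_*=\sqrt{1+\sqrt2},\qquad \gamma=2+\sqrt2+2m_* .
\end{equation}
The point $m_*$ corresponds to $|\chi|=\sqrt2-1$, so $m_*>m_{\rm D}$. Using $m_*^4-1=2m_*^2$ in \eqref{eq:kerr}, we find $\sK'(m_*)=\sqrt2\,\sK(m_*)=\gamma$ and
\begin{equation}
\sK(m_*)-\gamma(m_*-1)=m_*^2(m_*^2-2)=1 .
\end{equation}
The tangent at $m_*$ thus passes through the extremal state $(m,s)=(1,1)$. It lies below $\sK$ on $[m_{\rm D},m_*]$ by convexity, and hence on $[1,m_{\rm D}]$ by concavity. Define
\begin{equation} \label{eq:Lambda}
\Lambda=\max_{1\leq m\leq m_*}\frac{m^2+\sqrt{m^4-1}}{1+\gamma(m-1)}\approx1.185 .
\end{equation}
The maximum occurs near $m=1.037$, or $|\chi|\approx0.93$.

\begin{result} \label{res:bound}
Fix $J\neq0$. Let $S>0$ be $C^2$ for $M>\sqrt{|J|}$, with $T=1/S_M>0$ and no Davies' point. Then
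\begin{equation} \label{eq:bound}
\frac{\sup_M(S/S_{\rm K})}{\inf_M(S/S_{\rm K})}\geq\Lambda .
\end{equation}
No larger constant is possible.
\end{result}

\begin{proof}
The function $s''$ has a fixed sign. If it is negative, $s$ grows at most linearly. Then $\inf(s/\sK)=0$ and the left side is infinite.

Otherwise $s$ is convex. Suppose that $\lambda_-\sK\leq s\leq\lambda_+\sK$. On $(1,m_*)$, the graph of $s$ lies below each of its chords. Letting the ends of the chord tend to $1$ and $m_*$ gives
\begin{equation}
\lambda_-\sK(m)\leq s(m)\leq\lambda_+\left[1+\gamma(m-1)\right].
\end{equation}
Hence $\lambda_+/\lambda_-\geq\Lambda$.

For sharpness, choose $m_0\in(m_{\rm D},m_*]$. Let $\hat s$ equal $\sK$ for $m\geq m_0$, and equal the tangent line at $m_0$ for $m<m_0$. The value $\hat s(1)$ has derivative $-(m_0-1)\sK''(m_0)<0$ with respect to $m_0$ and equals $1$ when $m_0=m_*$. Thus $\hat s\geq1$.

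Take a smooth function $\nu>0$ on $[1,\infty)$ that equals $\sK''$ for $m\geq m_0$ and has $\int_1^{m_0}\nu\,dm<\varepsilon$. Define $s$ by
\begin{equation} \label{eq:convex}
s''=\nu,\qquad s=\sK\ \text{ for }m\geq m_0 .
\end{equation}
Then $s\geq\hat s\geq1$, and $s\to\hat s$ in $C^1$ as $\varepsilon\to0$. For small $\varepsilon$ we have both $s'>0$ and $s''>0$. With $m_0=m_*$, the left side of \eqref{eq:bound} tends to $\Lambda$.
\end{proof}

In particular, $\sup|S/S_{\rm K}-1|\geq(\Lambda-1)/(\Lambda+1)$. The entropy must differ from the Kerr value by more than $8\%$ at some spin, however large $|J|$ is.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Doubly regular families} \label{sec:families}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Unlike \eqref{eq:nj}, the metric \eqref{eq:metric} allows $\mathcal{A}$, $\kappa$, and $\Omega$ to be chosen independently. We now use this freedom.

\subsection{Holes with prescribed entropy} \label{sec:prescribed}

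Let $S(M,J)>0$ be smooth on an open subset of the half-plane $M>0$, with $S_M>0$. Define $T$ and $\Omega$ by \eqref{eq:firstlaw}. Fix any dimensionless constant $0<\eta<1$, and put $\RH=\sqrt{S/\pi}$ and $x=\RH/R$. For $R>\eta\RH$, consider
\begin{equation} \label{eq:new}
\begin{aligned}
ds^2={}&-f\,dt^2+\frac{dR^2}{(1-\eta^4x^4)^2f}+R^2d\theta^2\\
&+R^2\sin^2\theta\,(d\phi-\omega\,dt)^2,
\end{aligned}
\end{equation}
with
\begin{equation} \label{eq:newfns}
\begin{aligned}
f&=(1-x)\exp\left(c_1x+c_2x^2\right),\\
\omega&=\frac{2J}{R^3}+\left(\Omega-\frac{2J}{\RH^3}\right)x^4,\\
c_1&=1-\frac{2M}{\RH},\qquad c_2=\ln\frac{4\pi T\RH}{1-\eta^4}-c_1 .
\end{aligned}
\end{equation}
This has the generalized Lense-Thirring form studied in Refs.~\cite{bbsv,gk}. We treat it as an exact metric, with no expansion in spin.

\begin{result} \label{res:real}
The family \eqref{eq:new} is \textbf{SR}, with mass $M$, angular momentum $J$, and horizon area $4S$. Its Hawking temperature and horizon angular velocity obey the first law. Consequently, a smooth function $S$ is the area entropy of a doubly regular family obeying the first law with $T>0$ if and only if
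\begin{equation} \label{eq:criterion}
S>0,\qquad S_M>0,\qquad S_{MM}\neq0 .
\end{equation}
\end{result}

\begin{proof}
Let $dr=dR/(1-\eta^4x^4)$, with $r=R+O(R^{-3})$ at infinity. The denominator has a simple zero at $R=\eta\RH$, so $r$ ranges over $\mathbb{R}$. The metric takes the form \eqref{eq:metric} with
\begin{equation}
b=0,\quad P=F=R^2,\quad \Delta=R^2f,\quad Q=R^2\omega .
\end{equation}
Conditions (i) and (ii) are immediate. Condition (iii) follows from $f=1-2M/R+O(R^{-2})$ and $Q=2J/R+O(R^{-2})$. The four functions are smooth in $R$ at $\eta\RH$, where $f<0$. Since $\partial_r=(1-\eta^4x^4)\partial_R$, condition (iv) holds too, and Result~\ref{res:sr} applies.

At $x=1$, Eqs.~\eqref{eq:kappa} and \eqref{eq:area} give area $4\pi\RH^2=4S$, angular velocity $\Omega$, and
\begin{equation}
\kappa=\frac{1-\eta^4}{2\RH}\,e^{c_1+c_2}=2\pi T .
\end{equation}
The first law therefore holds. By \eqref{eq:firstlaw}, the conditions \eqref{eq:criterion} are both necessary and sufficient.
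\end{proof}

The doubly regular set thus contains a free function of two variables, restricted only by strict inequalities.

\subsection{Negative capacity at every mass and spin} \label{sec:example}

For all $M>0$ and $J\in\mathbb{R}$, take
\begin{equation} \label{eq:S}
S=\frac{16\pi M^6}{4M^4+J^2}=\frac{4\pi M^2}{1+y},\qquad y=\frac{\chi^2}{4}.
\end{equation}
Using $y_M=-4y/M$, we obtain
\begin{equation}
S_M=\frac{8\pi M(1+3y)}{(1+y)^2},\quad S_{MM}=\frac{8\pi(1+15y^2)}{(1+y)^3}.
\end{equation}
Both are positive. The constants in \eqref{eq:newfns} follow from $\RH=2M/\sqrt{1+y}$ and
\begin{equation}
T=\frac{(1+y)^2}{8\pi M(1+3y)},\qquad \Omega=\frac{J}{4M^3(1+3y)} .
\end{equation}
The heat capacity is
\begin{equation} \label{eq:C}
C=-2S\,\frac{(1+3y)^2}{1+15y^2}.
\end{equation}
The identities
\begin{align*}
8(1+15y^2)-5(1+3y)^2&=3(1-5y)^2,\\
5(1+3y)^2-3(1+15y^2)&=2+30y
\end{align*}
then give the uniform bounds
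\begin{equation} \label{eq:Cbound}
-\frac{16}{5}\leq\frac{C}{S}<-\frac65 .
\end{equation}

Equations \eqref{eq:new} and \eqref{eq:S} therefore describe rotating, \textbf{SR} black holes with finite, negative capacity on the entire half-plane. They involve no dimensionful constant and have no extremal limit. The entropy agrees with that of Kerr through order $\chi^2$. As $\eta\to0$, the exterior reduces to the Kerr metric to first order in $\chi$, because $c_1$ and $c_2$ become $O(\chi^2)$ and $\Omega-2J/\RH^3=O(\chi^3)$.

\subsection{Holes with a Kerr exterior} \label{sec:kerrext}

At high spin, the metric \eqref{eq:new} differs from Kerr throughout the exterior. Double regularity does not require this. Write $r_\pm=M\pm\sqrt{M^2-a^2}$.

\begin{result} \label{res:skin}
Let $S=M^2h(\chi)$ be smooth for $|\chi|<1$, with $S_M>0$ and $S>\pi a^2$. For every $\delta>0$ there is a smooth \textbf{SR} family with area entropy $S$ that obeys the first law and is exactly Kerr for $r\geq r_++\delta M$. Wherever $S$, $T$, and $\Omega$ take their Kerr values, the whole exterior $r\geq r_+$ is Kerr.
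\end{result}

\begin{proof}
Set $b=a$, and define $\kappa=2\pi T$ and $\Omega$ by \eqref{eq:firstlaw}. Scaling gives $MS_M+2JS_J=2S$, so that
\begin{equation}
a\Omega=\frac12-\frac{S}{MS_M}<\frac12 .
\end{equation}
The area \eqref{eq:area} is then an increasing affine function of $\FH$. Since $c^2\leq1-a\Omega(1-c^2)$, its value at $\FH=0$ is at most $4\pi a^2<4S$. Hence a unique $\FH>0$ gives $\mathcal{A}=4S$. For Kerr data this value is $r_+^2$.

Choose a smooth function $\Phi:\mathbb{R}\to[0,1]$ that equals $1$ on $(-\infty,\tfrac12]$ and $0$ on $[1,\infty)$. For $0<d\leq\delta M$, let $\Xi=\Phi[(r-r_+)/d]$. With $P=r^2+a^2$ and $P_+=P(r_+)$, set
\begin{equation} \label{eq:skin}
\begin{aligned}
\Delta&=(r-r_+)\left[r-r_-+2P_+(\kappa-\kappa_{\rm K})\Xi\right],\\
Q&=a+(\Omega-\Omega_{\rm K})P\,\Xi,\\
F&=r^2+(\FH-r_+^2)\,\Xi,
\end{aligned}
\end{equation}
where $\kappa_{\rm K}=(r_+-r_-)/2P_+$ and $\Omega_{\rm K}=a/P_+$. These functions give the required horizon data at $\rH=r_+$. They agree with Kerr in the stated regions, so (iii) holds.

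For $r\geq r_+$ we have
\begin{equation}
\begin{aligned}
\frac{\Delta}{r-r_+}&\geq2P_+\left[(1-\Xi)\kappa_{\rm K}+\Xi\kappa\right]>0,\\
aQ/P&\leq(1-\Xi)a\Omega_{\rm K}+\Xi a\Omega<1,\\
F&\geq(1-\Xi)r_+^2+\Xi\FH>0 .
\end{aligned}
\end{equation}
For $r\geq r_++d$, the inequality $P^2>a^2\Delta$ follows from $P>a^2$ and $P>\Delta$. For $r_+\leq r\leq r_++d$ it holds once $d$ is small, because $\Delta\leq d\,[d+2P_+\max(\kappa,\kappa_{\rm K})]$.

Inside the horizon, the functions \eqref{eq:skin} do not depend on $d$. By continuity, we can decrease $d$ until (ii) and $\Delta<0$ hold on $[r_+-d,r_+)$. Finally, replace the argument $r$ of all four functions by
\begin{equation}
\rho(r)=r_+-d+(r-r_++d)\,\Phi\!\left(\frac{r_+-r}{d}\right).
\end{equation}
This changes nothing for $r\geq r_+-d/2$. For smaller $r$, the value $\rho$ lies in $[r_+-d,r_+-d/2]$, and it is constant for $r\leq r_+-d$. Conditions (i), (ii), and (iv) follow, and Result~\ref{res:sr} applies.

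The restrictions on $d/M$ are positive upper bounds that are locally uniform in $\chi$. A partition of unity lets us choose $d/M$ as a smooth function of $\chi$, which makes the family smooth.
\end{proof}

We apply this to the entropies \eqref{eq:convex}. They have the form $M^2h(\chi)$, and they are smooth at $\chi=0$ because they equal $S_{\rm K}$ nearby. They also satisfy $S\geq2\pi|J|$, which gives $S>\pi a^2$ for $|\chi|<1$. Two choices of $m_0$ are of interest.

Taking $m_0$ close to $m_{\rm D}$ shows that, \emph{for every $\chi_0<\cD$, there is a doubly regular family with negative capacity for all $M>0$ and $|\chi|<1$, whose exterior is exactly Kerr whenever $|\chi|\leq\chi_0$}. This range is optimal, since a smooth family that agreed with Kerr up to $\cD$ would have a Davies' point there.

Taking $m_0=m_*$ instead gives an exactly Kerr exterior for $|\chi|\leq\sqrt2-1$. The horizon areas of these families come arbitrarily close to saturating \eqref{eq:bound}. That bound is therefore sharp among actual \textbf{SR} spacetimes.

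Table~\ref{tab:summary} compares the rotating families considered here.

\begin{table*}
\caption{Rotating families and their thermodynamics. The last two are \textbf{SR} and obey the first law with $S=\mathcal{A}/4$. The constants $\delta>0$ and $\chi_0<\cD$ are arbitrary.}
\label{tab:summary}
\begin{tabular}{l|c|l|l}
\hline
Family & \textbf{TR}? & Heat capacity & Derivation\\
\hline\hline
Hybrid Bardeen \cite{sb25} & No & Diverges at some spin for each mass with static $C<0$ & Sec.~\ref{sec:nj}\\
CFLV \cite{sb25} & No & Diverges at some spin for each sufficiently large mass & Sec.~\ref{sec:nj}\\
Eqs.~\eqref{eq:new} and \eqref{eq:S} & Yes & $-16/5\leq C/S<-6/5$ for all $M>0$, $J\in\mathbb{R}$ & Sec.~\ref{sec:example}\\
Kerr for $r\geq r_++\delta M$ (for $r\geq r_+$ if $|\chi|\leq\chi_0$) & Yes & $C<0$ for all $M>0$, $|\chi|<1$ & Sec.~\ref{sec:kerrext}\\
\hline
\end{tabular}
\end{table*}

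%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion} \label{sec:discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Rotating, doubly regular BHs with negative capacity exist at every mass and spin. They can also be geodesically complete, free of Cauchy horizons, and consistent with both the first law and the area law. The scarcity observed in Ref.~\cite{sb25} is real within the Newman-Janis class (Result~\ref{res:nj}). Outside that class, every entropy satisfying \eqref{eq:criterion} occurs.

This affects the proposal to use double regularity as a selection rule. The rule is strong at the horizon. It excludes all models whose temperature approaches the Kerr value at large mass and, given the first law, it forces an entropy change of more than $8\%$ at some spin. By itself, however, it implies no change at a finite distance from the horizon. The holes of Sec.~\ref{sec:kerrext} have the Kerr multipole moments, and all their orbits outside a thin layer are Kerr orbits. A test of the rule that does not assume a specific model must therefore probe the near-horizon region of holes with spins near or above $\cD$.

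Three limitations remain. First, we have not derived these metrics from an action. The first law holds as an identity within each family, and a particular theory could assign a different Wald entropy \cite{wald}. The absence of Davies' points is unaffected by that choice, since it depends only on $T$. Second, the interior spheres of \eqref{eq:new} are trapped and the Cauchy surfaces are noncompact. Penrose's theorem \cite{penrose} then implies that these complete spacetimes violate the null convergence condition. Third, the curvature bounds apply to each hole separately. At fixed spin the Kretschmann bound scales as $M^{-4}$, and we claim no uniformity as $M$, $\eta$, or $\delta$ tends to zero.

Finding field equations that select one of these families is the natural next step. It would also allow their dynamical stability, which we have not examined, to be studied.

\end{document}
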